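\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\tl}{\tilde}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\boldmath Analytic continuation and natural boundaries of\\ $T\overline T$-deformed modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardy's modular laws for $T\overline T$-deformed forms are stated for positive coupling below the Hagedorn singularity. We determine how far they extend. A deformed holomorphic form continues, with its modular law, to all nonzero complex values of the coupling and the modulus, and we find all of its singularities on every sheet. A deformed real analytic form continues to the coupling plane cut along the negative axis, apart from an explicit discrete set. For the partition function of any compact unitary conformal field theory with $c>0$, and at every modulus, the negative axis is a natural boundary. Among scalar forms of finite rank we classify those for which it is not generically a natural boundary: they are harmonic functions and certain theta series.
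\end{abstract}

\section{Introduction and statement of results}

\subsubsection*{Holomorphic modular forms.}
By an \emph{exponential series} we mean a sum $\sum a_ne^{-2\pi\la_n\de}$ with $a_n\ne0$, whose exponents are real and increase strictly with no finite limit point, and which satisfies $\sum|a_n|e^{-C\sqrt{|\la_n|}}<\infty$ for some $C$. Without the last condition the deformed series below would converge absolutely nowhere. Let $k$ be real, and take two such series with
\be\label{FG}
F(\de)=\sum a_ne^{-2\pi\la_n\de},\qquad G(\de)=\sum b_ne^{-2\pi\la'_n\de},\qquad F(1/\de)=\de^kG(\de).
\ee
Cardy \cite{Cardy} introduced the deformation
\be
F^\al(\de)=\sum a_n\frac{(1+r_n)^{1-k}}{r_n}\,e^{-(r_n-1)/2\al},\qquad r_n=\sqrt{1+8\pi\la_n\al\de}\,.
\ee
His main theorem concerns $G=F$, $\la_n=\Delta+n$ and $\al>0$. It says that $F^\al(1/\de)=\de^kF^\al(\de)$ where both series converge. For $\Delta<0$ this confines $\re\de$ between $8\pi|\Delta|\al$ and its reciprocal, a range which is empty for large $\al$.

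To remove these restrictions, put $u=(2\al\de)^{-1/2}$ and $v=(\de/2\al)^{1/2}$. Then $F^\al(\de)=u^ke^{uv}\Phi_F(u,v)$, where
\be
\Phi_F=\sum a_n\phi_{\la_n},\qquad \phi_\la(u,v)=\frac{(u+E)^{1-k}}{E}\,e^{-vE},\qquad E=\sqrt{u^2+4\pi\la}\,.
\ee
Throughout the paper, continuation starts from small $\al>0$.

\medskip\noindent{\bf Theorem 1 (holomorphic forms at all couplings).} \emph{For large positive $u,v$ we have $\Phi_F(u,v)=\Phi_G(v,u)$. For every large $R$, the function}
\be\label{ML}
\Phi_F(u,v)-\sum_{4\pi\la_n<R^2}a_n\phi_{\la_n}(u,v)-\sum_{4\pi\la'_n<R^2}b_n\phi_{\la'_n}(v,u)
\ee
\emph{extends holomorphically to the bidisc $|u|,|v|<R$. Consequently $F^\al(\de)$ continues along every path in $(\C^*)^2$ that avoids the curves}
\be\label{curves}
1+8\pi\la_n\al\de=0,\qquad 1+8\pi\la'_n\al/\de=0,
\ee
\emph{and every branch is unbounded at each of these curves. The law $F^\al(1/\de)=\de^kG^\al(\de)$ holds whenever its two sides are continued along the same path.}

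\medskip
This includes negative $\al$. The monodromy can be read off from the elementary functions in (\ref{ML}).

\subsubsection*{Real analytic forms.}
Let $\tau=x+iy$ lie in the upper half-plane $\HH$, and let $q=e^{2\pi i\tau}$ and $\Gamma={\rm SL}(2,\Z)$. Write $\ga\tau=x_\ga+iy_\ga$, and let $\Gamma_\infty$ be the stabilizer of $\infty$. For real $w,\tl w$ with $w-\tl w\in2\Z$, put
$(f|\ga)(\tau)=(c\tau+d)^{-w}(c\bar\tau+d)^{-\tl w}f(\ga\tau)$.
A \emph{form of weight $(w,\tl w)$} is a series
\be\label{form}
F=\sum a_ne_n,\qquad e_n=q^{h_n}\bar q^{\,\tl h_n},\qquad p_n=h_n-\tl h_n\in\Z,\qquad F|\ga=F\quad(\ga\in\Gamma).
\ee
We require that $a_n\neq0$, that the real pairs $(h_n,\tl h_n)$ are distinct, bounded below and locally finite, and that $\sum|a_n|e^{-C\sqrt{|h_n+\tl h_n|}}<\infty$ for some $C$. We write $a(h,\tl h)$ for the coefficient of $q^h\bar q^{\tl h}$, and often omit the index $n$. Set
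\be
m^\pm=\big(\sqrt h\pm\sqrt{\tl h}\big)^2,\qquad
r^2=1+8\pi(h+\tl h)\al y+(4\pi p\al y)^2=\prod_\pm(1+4\pi m^\pm\al y),
\ee
and $P=\frac12(1+r-4\pi p\al y)$, $\tl P=\frac12(1+r+4\pi p\al y)$. The deformed form is
\be\label{def2}
F^\al=\sum a_ne_n^\al,\qquad e_n^\al(\tau)=\frac{P^{1-w}\tl P^{1-\tl w}}{r}\,e^{-(r-1)/2\al+2\pi ipx}.
\ee
The \emph{singular points} of a pair $(n,\ga)$, with $\ga\in\Gamma_\infty\backslash\Gamma$, are the numbers $\al=-1/(4\pi m_n^\pm y_\ga)$ with $m_n^\pm\neq0$.

\medskip\noindent{\bf Theorem 2 (real analytic forms in the cut plane).} \emph{Fix $\tau$. For small $\al>0$ the series (\ref{def2}) converges and $(F^\al|\ga)(\tau)=F^\al(\tau)$. Let $V=\{0<|\al|<\al_1,\ |\arg\al|<\vartheta\}$, with any $\al_1$ and any $\vartheta<\pi$. Only finitely many pairs $(n,\ga)$ have a singular point in $V$, and, summing over these,}
\be\label{ML2}
F^\al(\tau)-\sum a_n(e_n^\al|\ga)(\tau)
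\ee
\emph{extends holomorphically to $V$. Consequently $F^\al(\tau)$ and its modular law continue along every path in $\C\setminus(-\infty,0]$ that avoids the singular points.}

\medskip\noindent{\bf Theorem 2a.} \emph{If $w=\tl w=0$, the same holds for the deformed partition function $Z^\al$, defined by omitting the factor $P\tl P/r$ in (\ref{def2}). Moreover $Z^\al$ continues along a path in $\C^*$ if and only if $F^\al$ does.}

\medskip
For $w=\tl w=k/2$ and small $\al$, the modular law is Theorem 2 of \cite{Cardy}, with a corrected prefactor (see the remarks in Sec.~\ref{s4}).

\subsubsection*{Negative coupling.}
From now on in this section $w=\tl w=k/2$. We say that the negative axis is a \emph{natural boundary at $\tau$} if $F^\al(\tau)$ cannot be continued along any path that meets $(-\infty,0]$.

\medskip\noindent{\bf Theorem 3 (natural boundary).} \emph{Suppose that the $a_n$ are real, that the least of all the $h_n,\tl h_n$ is $-\kappa<0$, and that $a(p-\kappa,-\kappa)+a(-\kappa,p-\kappa)\ne0$ for all large integers $p$. Then the negative axis is a natural boundary at every $\tau\in\HH$.}

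\medskip
This applies to the partition function of any unitary conformal field theory (CFT) with discrete spectrum and central charges $c=\bar c>0$. There $\kappa=c/24$, the coefficients are positive, and the states $L_{-p}|0\rangle$, $p\geq2$, supply the required terms. The growth condition follows from positivity and modular invariance.

We say that $F$ has \emph{finite rank} if the matrix $a(h,\tl h)$ does, that is, if $F$ is a finite sum $\sum f_i\bar g_i$ with $f_i,g_i$ holomorphic. This covers the partition functions of rational CFTs, and all the forms in \cite[Sec.~5]{Cardy} (see Sec.~\ref{s6}). For these forms the answer is a dichotomy.

\medskip\noindent{\bf Theorem 3a (classification).} \emph{Let $F$ have finite rank. The negative axis is a natural boundary at all $\tau$ outside a meagre set, unless}
\begin{enumerate}
\item[(i)] \emph{$k=0$ and $F=P_1(j)+\overline{P_2(j)}$, with $P_1,P_2$ polynomials and $j$ Klein's invariant; or}
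\item[(ii)] \emph{$k=2\nu+1$ with $\nu\in\{0,1\}$, and $F$ is a linear combination of products $\theta_{a,L}\overline{\theta_{b,L}}$, where $\theta_{a,L}=\sum_{\omega\in a+L\Z}\omega^\nu q^{\omega^2}$.}
\end{enumerate}
\emph{In these two cases, for every $\tau$, $F^\al(\tau)$ continues along all paths in $\C^*$ that avoid a certain discrete subset of the negative axis.}

\medskip
The meagre set cannot be dropped (Sec.~\ref{s6}). We do not classify the exceptions of infinite rank or of unequal weights.

\subsubsection*{Origins of this work.}
Gu, Hou and Jiang \cite{GHJ} recently proposed a continuation of $Z^\al$ past the Hagedorn point. They use the spectral decomposition, and adopt an interchange of summations as a prescription. They find branch points on the positive axis, indexed by $\Gamma_\infty\backslash\Gamma$, and describe the negative axis as a branch cut. They also raise the question of further singularities. Theorem 2a proves that the continuation exists and locates its singularities. The proof of Theorem 3 shows that infinitely many of them are non-real, and that these accumulate at every point of the negative axis.

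\subsubsection*{Other related work.}
The invariance of $Z^\al$ at small coupling and its integral representation are due to \cite{DGH,DJ}. Resurgence of its perturbation series is studied in \cite{GJW}. The kernel in Sec.~\ref{s3} is Cardy's, and we split his integral as Riemann did for $\zeta(s)$. For $F=\vartheta_3^2$ the symmetry of $\Phi_F$ is an identity of Ramanujan, recorded by Hardy \cite{Hardy}. Related identities for coefficients of polynomial growth appear in \cite{CN,BDGZ}. Complexifying $\HH$, as in Sec.~\ref{s4}, is a familiar device for automorphic forms \cite{BR}. The periodicity argument in Sec.~\ref{s5} follows the classical proofs of Hamburger's theorem, cf.\ \cite{KM}.

\subsubsection*{Outline.}
Sec.~\ref{s2} gives the physical picture and is not used in the proofs. These occupy Secs.~\ref{s3}--\ref{s5}. Sec.~\ref{s6} contains examples. The letters $C$ and $c_0$ denote positive constants which may change from line to line.

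\section{Physics motivation}\label{s2}
The variables $u,v$ are the sides of a rectangle, measured in the length set by the coupling, and $E$ is a deformed energy level. A level can become singular in either of the two channels. Theorem 1 says that nothing else happens. A torus has one channel for each coset in $\Gamma_\infty\backslash\Gamma$, and at negative coupling the singularities of these infinitely many channels can become dense.

Negative coupling is the sign associated with a finite cutoff in AdS$_3$ \cite{MMV}. Partition functions for this sign can be defined by other prescriptions, as in \cite{Cardy,Hirano}. By Theorem 3, for a compact unitary CFT no such prescription is an analytic continuation in $\al$ from positive coupling.

\section{Proof of Theorem 1}\label{s3}
Let $\int_{(c)}$ denote integration up the line $\re s=c>0$, and put
\be
H(z)=\frac1{2\pi i}\int_{(c)}s^{1-k}e^{s^2/2-zs}\,ds,\qquad K(u,v;t)=e^{uv}H\big(u\sqrt t+v/\sqrt t\big).
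\ee
The function $H$ is entire and independent of $c$. Taking $c=1$ gives $|H(z)|\le Ce^{|z|^2}$. Taking $c=z$ gives $|H(z)|\le Cz^Ce^{-z^2/2}$ for real $z\ge1$.

\medskip\noindent{\bf Lemma 1.} \emph{If $u,v>0$ and $u^2+4\pi\la>0$, then $\int_0^\infty t^{k/2-1}e^{-2\pi\la t}K(u,v;t)\,dt=\phi_\la(u,v)$. The part of this integral over $0<t<1$ extends to an entire function of $(u,v)$.}

\medskip
Indeed, let $D(s)=4\pi\la+2us-s^2=E^2-(s-u)^2$. Rescaling $s$ in $H$ shows that the integrand equals $(e^{uv}/2\pi i)\int_{(u)}s^{1-k}e^{-vs-tD(s)/2}ds$. On this line $D\ge E^2>0$, so we may integrate over $t>\ep$ first. Moving the line across the pole $s=u+E$, we get
\be\label{shift}
\int_\ep^\infty t^{k/2-1}e^{-2\pi\la t}K\,dt=\phi_\la(u,v)+\frac{e^{uv}}{\pi i}\int_{(c)}s^{1-k}e^{-vs-\ep D(s)/2}\frac{ds}{D(s)}\qquad(c>u+E).
\ee
With $c=v/\ep$ the last term is $O(\ep^{-C}e^{-v^2/2\ep})$, which gives the first assertion. With $\ep=1$ it is holomorphic in any given bidisc once $c$ is large, which gives the second. $\square$

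\medskip
The growth condition implies $\sum|a_n|e^{-2\pi\la_nt}\le Ce^{C(t+1/t)}$. For fixed $u,v\ge1$ we have $K=O\big((t+1/t)^Ce^{-(u^2t+v^2/t)/2}\big)$. So for large $u,v$ we may sum Lemma 1 over $n$. Splitting at $t=1$, and using (\ref{FG}) and $K(u,v;1/t)=K(v,u;t)$, we obtain
\be
\Phi_F(u,v)=J_F(u,v)+J_G(v,u),\qquad J_F(u,v)=\int_1^\infty t^{k/2-1}F(t)K(u,v;t)\,dt.
\ee
The same holds with $F$ and $G$ exchanged, so $\Phi_F(u,v)=\Phi_G(v,u)$.

For $|u|,|v|<R$ and $t\ge1$ we have $K=O(e^{4R^2t})$. Hence the terms of $F$ with $2\pi\la_n>4R^2$ together contribute to $J_F$ a function holomorphic in the bidisc. By Lemma 1, each of the finitely many other terms contributes $a_n\phi_{\la_n}$ plus an entire function.

If $\la\neq0$ then $u+E$ never vanishes, because $(E+u)(E-u)=4\pi\la$. So $\phi_\la$ continues along every path avoiding $E=0$, and each branch is unbounded there. In particular it is holomorphic in the bidisc if $4\pi\la\ge R^2$. Finally $\phi_0=2^{1-k}u^{-k}e^{-uv}$. Treating $J_G$ in the same way proves the claim about (\ref{ML}). The rest follows by lifting paths from $(\al,\de)$ to $(u,v)$, since $\de\to1/\de$ exchanges $u$ and $v$. $\square$

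\section{Proof of Theorem 2}\label{s4}
We write $F^\al$ as a Laplace-type transform of means over hyperbolic circles. We then subtract finitely many terms and rotate the contour.

\subsection{An invariant transform}
Put $\mu=w-1$ and $\tl\mu=\tl w-1$. In terms of Tricomi's confluent hypergeometric function $U$, let
\be
\Omega(Y)=Y^{\tl\mu}U(\tl\mu,1+\tl\mu-\mu,Y)=\frac1{\Gamma(\tl\mu)}\int_0^\infty s^{\tl\mu-1}(1+s/Y)^{-\mu}e^{-s}ds,
\ee
where the integral is valid for $\re\tl\mu>0$. The function $\Omega$ is entire in $\mu,\tl\mu$ and holomorphic for $|\arg Y|<\pi$. It tends to $1$ as $Y\to\infty$ in that sector, locally uniformly in $\mu,\tl\mu$.

For $|z|<1$ let $\tau_z=(\tau-\bar\tau z)/(1-z)$. With $\varrho=(\sigma/(1+\sigma))^{1/2}$ and $z=\varrho e^{i\theta}$, define
\begin{align}
M_f(\sigma)&=\frac1{2\pi}\int_0^{2\pi}(1-z)^{-w}(1-\bar z)^{-\tl w}f(\tau_z)\,d\theta,\\
\cT_\al f(\tau)&=\frac1\al\int_0^\infty e^{-\sigma/\al}(1+\sigma)^{1-w-\tl w}\,\Omega\Big(\frac{1+\sigma}\al\Big)M_f(\sigma)\,d\sigma.\label{T}
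\end{align}
With $\varepsilon=(c\bar\tau+d)/(c\tau+d)$ we have $\ga(\tau_z)=(\ga\tau)_{\varepsilon z}$ and $c\tau_z+d=(c\tau+d)(1-\varepsilon z)/(1-z)$. Since $|\varepsilon|=1$, it follows that $\cT_\al(f|\ga)=(\cT_\al f)|\ga$.

\medskip\noindent{\bf Lemma 2.} \emph{If $\al>0$ and $1+8\pi(h_n+\tl h_n)\al y>0$, then $\cT_\al e_n=e_n^\al$.}

\medskip
Both sides are entire in $\mu,\tl\mu$, so we may assume that these have positive real parts. Write $\zeta=1/(1-z)=\frac12(1+t)+i\xi$, with $t>0$. Then
\[
\tau_z=\tau+2iy(\zeta-1),\qquad X:=1+\sigma=|\zeta|^2/t,\qquad d\sigma\,d\theta=dt\,d\xi/t^2.
\]
With $a=4\pi hy$ and $b=4\pi\tl hy$, this gives
\be\label{step}
\frac{\cT_\al e_n}{e_n}=\frac{e^{1/\al+a+b}}{2\pi\al}\iint (t/\bar\zeta)^\mu(t/\zeta)^{\tl\mu}e^{-X/\al}\Omega(X/\al)\,e^{-a\zeta-b\bar\zeta}\,\frac{dt\,d\xi}t.
\ee
We insert the identity
\[
(t/\bar\zeta)^\mu(t/\zeta)^{\tl\mu}e^{-X/\al}\Omega(X/\al)=\frac{\al^{-\mu-\tl\mu}}{\Gamma(\mu)\Gamma(\tl\mu)}\int_0^\infty\!\!\int_0^\infty s^{\mu-1}\tl s^{\tl\mu-1}e^{-(\zeta+s)(\bar\zeta+\tl s)/\al t}\,ds\,d\tl s,
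\]
which follows by integrating over $s$ and then rescaling $\tl s$ by $\al t/\zeta$. The fourfold integral converges absolutely, because $1+2\al(a+b)>0$. With $L=1+s+\tl s$,
\[
(\zeta+s)(\bar\zeta+\tl s)=\tfrac14(L+t)^2+\big(\xi-\tfrac i2(s-\tl s)\big)^2.
\]
So the $\xi$ integral is Gaussian. Since $r^2=1+2\al(a+b)+\al^2(a-b)^2$, it leaves
\[
\sqrt{\pi\al}\;e^{(a-b)(s-\tl s)/2-(a+b)/2-L/2\al}\int_0^\infty e^{-(r^2t+L^2/t)/4\al}\frac{dt}{\sqrt t}
=\frac{2\pi\al}r\,e^{-(a+b)/2-(1+r)/2\al-(sP+\tl s\tl P)/\al}.
\]
Here $P,\tl P>\frac12$. Integrating over $s$ and $\tl s$ shows that (\ref{step}) equals $P^{-\mu}\tl P^{-\tl\mu}r^{-1}e^{(a+b)/2-(r-1)/2\al}$, which is $e_n^\al/e_n$. $\square$

\medskip
We have $\im\tau_z=yt$ and $t+1/t\le4X$. The growth condition therefore gives $\sum|a_ne_n(\tau_z)|\le Ce^{CX}$. For small $\al>0$ we may thus sum over $n$ and obtain $F^\al=\cT_\al F$. This proves convergence and the modular law.

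\subsection{Subtraction of the singular terms}
Extend $e_n$ to $\HH\times\HH$ by $e_n(\tau',\tau'')=e^{2\pi i(h\tau'-\tl h\overline{\tau''})}$, and extend $F$ and the slash action accordingly. These functions are holomorphic in $\tau'$ and antiholomorphic in $\tau''$. They are determined by their values on the diagonal, so $F|\ga=F$ still holds. Let $\mathrm d$ be the hyperbolic distance.

\medskip\noindent{\bf Lemma 3.} \emph{Fix $\tau$ and $D,\ep>0$. There is a finite set $\mathcal S$ of pairs $(n,\ga)$, containing any prescribed finite set, such that $f=F-\sum_{\mathcal S}a_ne_n|\ga$ satisfies}
\[
f(\tau',\tau'')=O(e^{\ep R}),\qquad R=e^{\mathrm d(\tau,\tau')},\qquad\mbox{\emph{whenever} }\mathrm d(\tau',\tau'')\le D.
\]

Suppose that all exponents are at least $-\kappa$, with $\kappa>0$. The heights $y',y''$ of the two points have ratio between $e^{-D}$ and $e^D$. Hence
$hy'+\tl hy''\ge y'\big(e^{-D}(h+\tl h)-2\kappa e^D\big)$.
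So $|e_n|\le e^{\kappa'y'}$ for some $\kappa'$ and all $n$. Also, for any large enough finite set $\mathcal N$ of indices, $\sum_{n\notin\mathcal N}|a_ne_n|$ is bounded on $y'\ge\frac12$. Take $\mathcal S=\mathcal N\times\{\ga:y_\ga>\ep'\}$, with $\ep'$ small and $\kappa'\ep'<\ep$.

Let $\ga_0$ move $\tau'$ into the standard fundamental domain, and write $F=F|\ga_0$. Then $\im\ga_0\tau'\ge\frac12$, while $\im\ga\tau'\le2$ for every other coset. For all $\ga$ we have $y_\ga/R\le\im\ga\tau'\le Ry_\ga$. Since $|c\tau'+d|^2=y'/\im\ga\tau'$, the automorphy factors of $\ga_0$ and of the cosets in $\mathcal S$ are $O(R^C)$. So the subtracted terms with $\ga\ne\ga_0$ are $O(R^C)$.

If $y_{\ga_0}>\ep'$, what remains is $\sum_{n\notin\mathcal N}a_ne_n|\ga_0=O(R^C)$. Otherwise what remains is $F|\ga_0=O(R^Ce^{\kappa'\ep'R})$. $\square$

\medskip
The mean $M_f$ extends holomorphically to $\re\sigma>-\frac12$. To see this, replace $\bar z$ by $\varrho e^{-i\theta}$ and evaluate $f$ at $(\tau',\tau'')=(\tau_{\varrho e^{i\theta}},\tau_{\bar\varrho e^{i\theta}})$; the result is holomorphic and even in $\varrho$, for $|\varrho|<1$. In the sector $|\arg\sigma|\le\vartheta/2$ we have
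\[
1-|\varrho|^4=\frac{1+2\re\sigma}{|1+\sigma|^2}\ge\frac{c_0}{1+|\sigma|},\qquad |\varrho-\bar\varrho|\le2|1-\varrho^2|=\frac2{|1+\sigma|}.
\]
Hence $\mathrm d(\tau',\tau'')\le D$ and $R\le C(1+|\sigma|)$, where $D$ and $C$ depend only on $\vartheta$. Fix a positive $\ep_1<\cos(\vartheta/2)/\al_1$. By Lemma 3 we can choose $\mathcal S$ so that $M_f(\sigma)=O(e^{\ep_1|\sigma|})$ in the sector.

For $|\psi|\le\vartheta/2$, take the integral (\ref{T}) along the ray $\arg\sigma=\psi$. It is holomorphic on the disc $\re(e^{i\psi}/\al)>\ep_1$. Indeed, the argument of $(1+\sigma)/\al$ lies between $-\arg\al$ and $\psi-\arg\al$, and so inside $(-\pi,\pi)$. By Cauchy's theorem all these integrals agree for small $\al>0$, where they equal $F^\al-\sum_{\mathcal S}a_ne_n^\al|\ga$. The discs are convex, so the integrals define one holomorphic function on their union. This union contains $V$, as one sees by taking $\psi=\frac12\arg\al$.

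It remains to examine the individual terms. We have
\[
P(\tl P-1)=4\pi h\al y,\qquad \tl P(P-1)=4\pi\tl h\al y.
\]
So $P\tl P\ne0$ for $\al\neq0$ if $h\tl h\ne0$. If $\tl h=0$, then $r=1+4\pi h\al y$ and
\be\label{chiral}
e_n^\al=r^{-\tl w}e_n,
\ee
and similarly if $h=0$. Thus $e_n^\al|\ga$ continues along all paths in $\C^*$ that avoid its singular points.

If $h,\tl h\ge0$, these points are negative. Along the remaining terms, $m^\pm/|p|\to1$ as $h+\tl h\to\infty$. So only finitely many $n$ give singular points in $V$, and for each of them $y_\ga$ is bounded below. Hence only finitely many pairs do so, and we include them in $\mathcal S$. The other members of $\mathcal S$ are holomorphic in $V$ and may be added back. $\square$

\subsection{Proof of Theorem 2a}
Differentiation gives $(1+\al^2\partial_\al)e^{-(r-1)/2\al}=(P\tl P/r)\,e^{-(r-1)/2\al}$, and $P\tl P/r\ge\frac12$ under the hypothesis of Lemma 2. So for small $\al>0$ the series for $Z^\al$ converges and can be differentiated termwise, with
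\be
(1+\al^2\partial_\al)Z^\al=F^\al.
\ee
This linear equation is regular on $\C^*$, and the same equation relates the two versions of (\ref{ML2}). The assertions about continuation follow. Finally $Z^\al(\ga\tau)-Z^\al(\tau)$ solves the homogeneous equation, so it is a multiple of $e^{1/\al}$. It vanishes, because $e^{-1/\al}Z^\al\to0$ as $\al\downarrow0$ by dominated convergence. $\square$

\subsubsection*{Remarks.}
\begin{itemize}
\item In the January 2022 arXiv version of \cite{Cardy}, the prefactor in Theorem 2 is printed as $(1+r)^{1-k}/r$. This cannot hold. For $F=j+\bar j$ it gives $2F+2\al y\partial_yF+O(\al^2)$, and $y\partial_yF$ is odd under $iy\to i/y$. Our prefactor $(P\tl P)^{1-k/2}/r$ agrees with the integral transform used there.
\item Singular points are positive when $h,\tl h\le0$; these are the Hagedorn points. They are non-real exactly when $h\tl h<0$. We call such terms \emph{mixed}.
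\end{itemize}

\section{Proof of Theorem 3}\label{s5}
Now $w=\tl w=k/2$. Let $\al_0$ be a non-real singular point of $(n,\ga)$. Any other pair which is singular at $\al_0$ has the same real quadratic $r^2$, and hence the same unordered pair $\{y_\ga h,y_\ga\tl h\}$. The corresponding functions $e_n^\al|\ga$ of $\al$ are then proportional. By Theorem 2, every branch of $F^\al(\tau)$ is unbounded at $\al_0$ and at $\bar\al_0$, provided that
\be\label{coef}
\sum a_n\,y_\ga^w\,e^{2\pi ip_nx_\ga}\ne0,
\ee
the sum being over all these pairs.

It suffices to show that points satisfying (\ref{coef}) accumulate at every negative number. Indeed, suppose that continuation is possible along a path, up to its first point on $(-\infty,0]$. This gives a function holomorphic in a disc about that point. On the upper or the lower half of the disc it is a branch of $F^\al(\tau)$, and this half contains a point satisfying (\ref{coef}), a contradiction.

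To prevent cancellation in (\ref{coef}), we choose $\ga$ arithmetically. Put $Q(c,d)=|c\tau+d|^2=y/y_\ga$.

\medskip\noindent{\bf Lemma 4.} \emph{There are arbitrarily large values $Q_0$ of $Q$ at coprime pairs, each with an integer $\ell\ge c_0Q_0$, such that the following holds. If $\ell\nmid p$, and $Q'\in(0,Q_0]$ is a value of $Q$ on $\Z^2$ with $pQ'/Q_0\in\Z$, then $Q'=Q_0$.}

\medskip
Let $\Lambda$ be the additive group generated by the values of $Q$. It is generated by $Q(1,0)$, $Q(0,1)$ and $Q(1,1)$. In a basis of $\Lambda$, the coordinates of $Q$ are linearly independent integral quadratic forms $Q_i$.

If $\Lambda$ has rank one, then $Q$ is a multiple of a primitive positive definite integral form. By Weber's theorem such a form represents infinitely many primes $\ell$ \cite[Thm.~9.12]{Cox}. The corresponding values $Q_0$ have the required property.

Otherwise the $Q_i$ have no common complex projective zero. For such a zero would be a zero of $Q$, hence non-real, and the real forms $Q_i$ would be proportional. By the Nullstellensatz, $\gcd_iQ_i(c,d)$ divides a fixed integer $N_0\ge1$ for all coprime $c,d$. For each prime $\ell'\mid N_0$, one of the three generators lies outside $\ell'\Lambda$. By the Chinese remainder theorem there are therefore infinitely many coprime pairs for which the gcd is $1$. For these, $\Lambda\cap\Q Q_0=\Z Q_0$, and any $\ell\geq Q_0$ will do. $\square$

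\medskip
Take such a $Q_0$, a coset with $y_\ga=y/Q_0$, a large integer $p$ with $\ell\nmid p$, and the exponents $\{p-\kappa,-\kappa\}$. Consider a pair contributing to (\ref{coef}), with exponents $h',\tl h'$ and value $Q'$. It satisfies
\[
\min(h',\tl h')/Q'=-\kappa/Q_0,\qquad |h'-\tl h'|/Q'=p/Q_0.
\]
The first equation gives $Q'\le Q_0$. The second, with Lemma 4, then gives $Q'=Q_0$. So the real part of (\ref{coef}) is
\be
(y/Q_0)^w\,\big[a(p-\kappa,-\kappa)+a(-\kappa,p-\kappa)\big]\sum_{y_\ga=y/Q_0}\cos2\pi px_\ga .
\ee

The last sum has $N=O(\sqrt{Q_0})$ terms, since each $c$ allows at most two values of $d$. As a function of $p$ it is a combination, with positive coefficients, of at most $2N$ geometric sequences. By the Vandermonde determinant it cannot vanish at $2N$ consecutive integers. For large $Q_0$, any $4N+1$ consecutive integers contain $2N$ consecutive ones not divisible by $\ell$.

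Given $\beta>0$, we can thus satisfy (\ref{coef}) with $p=\beta Q_0/y+O(\sqrt{Q_0})$. As $Q_0\to\infty$, the corresponding singular points tend to $-1/(4\pi\beta)$. $\square$

\subsection{Proof of Theorem 3a}
The \emph{row} of index $\tl h$ is $\sum_ha(h,\tl h)q^h$. Columns are defined symmetrically, with conjugated coefficients. The rows span a finite-dimensional space $W$, which is also the span of the functions $F(\cdot,\tau'')$. It is therefore stable under the map $S$ defined by $(Sf)(i\de)=\de^{-w}f(i/\de)$. The same holds for the column space $\tl W$. Each row has its exponents in one class modulo $1$, so the exponents of $F$ lie in finitely many classes.

If an exponential series equals a power of $\de$ times a convergent series in $1/\de$, then it is constant, as one sees by letting $\de\to\infty$. Applying this to $Sf$ and then to $f$ gives:
\be\label{fin}
\mbox{if $f\neq0$ in $W$ or $\tl W$ has finitely many terms, then $f$ is constant and $w=0$.}
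\ee

We shall also use a simple fact about heights. The numbers $y/|\tau+d|^2$, $d\in\Z$, are values of $y_\ga$ which tend to $0$ with consecutive ratios tending to $1$. Hence
\be\label{dense}
\mbox{as $m\to\infty$, the sets $\{my_\ga\}_\ga$ come arbitrarily close to each positive number.}
\ee

\subsubsection*{Step 1: negative exponents.}
Suppose that there are infinitely many mixed terms. Outside a countable union of analytic curves, no ratio $y_\ga/y_{\ga'}$ for distinct cosets is rational, and no mixed term has
\[
a(h,\tl h)e^{2\pi ipx_\ga}+a(\tl h,h)e^{-2\pi ipx_\ga}=0.
\]
For such $\tau$, every non-real singular point satisfies (\ref{coef}). These points accumulate at each negative number by (\ref{dense}), so we have a natural boundary.

Otherwise, by (\ref{fin}), all rows and columns of negative index are constant. If there are any, then $w=0$, and we remove them by subtracting a form of type (i). By (\ref{chiral}) such a form is undeformed. So we may assume that all exponents are nonnegative and $F\ne0$. If $h\tl h=0$ for every term, then $w=0$ by (\ref{fin}), and $F$ is a bounded invariant harmonic function, hence constant. We may therefore also assume that some term has $h\tl h>0$.

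The coefficients now grow at most polynomially (cf.\ \cite{KnM}). To see this, let $\mathbf f$ be a basis of $W$ made of rows. The quantity $y^{w/2}\|\mathbf f\|$ is invariant under $\tau\to\tau+1$, and changes by a bounded factor under $\tau\to-1/\tau$. A point of small height $y$ reaches a height between $\frac12$ and $1/y$ after $O(\log1/y)$ inversions. So $\mathbf f=O(y^{-C})$, and likewise for the columns.

Put $z=1/(4\pi\al y)$, $A=\sqrt{z+m^+}$ and $B=\sqrt{z+m^-}$, with principal roots. Then $r=AB/z$ and $P\tl P=(A+B)^2/4z$, so
\be\label{Psi}
F^\al(\tau)=4^{w-1}z^we^{2\pi yz}\,\Psi(\tau,z),\qquad \Psi=\sum a_n\frac{(A+B)^{2-k}}{AB}\,e^{-2\pi yAB+2\pi ipx}.
\ee
We have $\re(AB)\ge\re A\,\re\sqrt z-|z|$. Hence this series converges locally uniformly for $\tau\in\HH$ and $z\notin(-\infty,0]$.

\subsubsection*{Step 2: infinitely many terms have $m^+$ irrational.}
Let $m$ be an irrational value of $m^+$. A term has $m\in\{m^+,m^-\}$ exactly when $2(h+\tl h)=m+p^2/m$. The class of $h+\tl h$ modulo $1$ then determines $p^2$. So there are finitely many such terms, and their $p$ are distinct. None of them has $m^+=m^-$, because $m^+m^-=p^2$.

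Set $z=-m\pm i\ep$, and integrate $\sqrt\ep\,\Psi$ against $\chi_1(x)\chi_2(y)$, with $\chi_1,\chi_2$ smooth and compactly supported. Since $\re(AB)\ge-|z|$, the integral of each exponential is $O\big((1+|p|+|AB|)^{-N}\big)$ for every $N$. Since $A^2B^2=z^2+2z(h+\tl h)+p^2$, this is $O\big((1+h+\tl h)^{-N/2}\big)$, uniformly in $\ep\le1$. Moreover $|B|\ge\sqrt\ep$, and $1\le|A|\le|A+B|$ for all but finitely many terms. So the remaining factors grow at most polynomially, and we may let $\ep\to0$ termwise.

Only the terms with $m\in\{m^+,m^-\}$ survive. The limit is $\int\chi_2\,dy\int\chi_1\Pi\,dx$, where $\Pi$ is a nonzero trigonometric polynomial. Thus $\Psi(\cdot,-m\pm i\ep)$ is unbounded on every open set as $\ep\to0$.

It follows that $F^\al(\tau)$ is unbounded near each point $(\tau,\al)=(\tau,-1/(4\pi my))$, from either side of the axis. By the modular law the same holds with $y_\ga$ in place of $y$. As $m$ can be taken arbitrarily large, (\ref{dense}) shows that it holds near every point of $\HH\times(-\infty,0)$.

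Consider an open upper or lower half-disc whose diameter lies on the negative axis and has rational endpoints. The set of $\tau$ for which $|F^\al(\tau)|\le N$ on this half-disc is closed, and by the above it has empty interior. Every $\tau$ at which the axis is not a natural boundary lies in one of these countably many sets. So such $\tau$ form a meagre set.

\subsubsection*{Step 3: all but finitely many $m^+$ are rational.}
We have $h=(m^++p)^2/4m^+$ and $\tl h=(m^+-p)^2/4m^+$. So if $m^+$ is rational and $h\tl h>0$, then $h$, $\tl h$ and $\sqrt{h/\tl h}$ are rational.

Let $f$ be a non-constant row of index $\tl h>0$; one exists by (\ref{fin}). Then $\tl h\in\Q$, and for large $h$ the rational numbers $\sqrt{h/\tl h}$ have bounded denominator. Hence the series
\[
D(v)=\sum_{h\ \rm large}a(h,\tl h)(4\pi h)^{-w/2}e^{-v\sqrt{4\pi h}},\qquad\re v>0,
\]
has an imaginary period $iL$, with $L>0$.

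Write $g=Sf=\sum b_\la q^\la$, which is non-constant. Apply Theorem 1, in weight $w$, to the pair $f,g$, and set $u=0$ after removing the first few terms of $\Phi_f$. It shows that $D$ is regular at $v=i\omega$, for real $\omega\neq0$, unless $b_\la\neq0$ for $\la=\omega^2/4\pi$. In that case its singular part is that of $b_\la(v+E)^{1-w}/E$, with $E^2=v^2+\omega^2$. With $t=v-i\omega$, this singular part is
\be
b_\la\,(i\omega)^{1/2-w}(2t)^{-1/2}\Big[1+\Big((1-w)^2-\tfrac14\Big)\frac t{i\omega}+O(t^2)\Big].
\ee
By periodicity it is unchanged under $\omega\to\omega+L$. The second coefficient forces $(1-w)^2=\frac14$, so $w=\nu+\frac12$ with $\nu\in\{0,1\}$. The first then shows that $b_{\omega^2/4\pi}\,\omega^{-\nu}$ is the restriction to $\omega\ne0$ of an $L$-periodic function.

After rescaling $\omega$, therefore, $g$ is a constant plus $\sum_\omega\psi(\omega)\omega^\nu q^{\omega^2}$. Here $\psi$ is periodic, with discrete support and parity $(-1)^\nu$. By Poisson summation, $S$ maps this sum to an exponential series. The same is true of $g$, and so of the constant. As $w\ne0$, the constant vanishes.

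Since $w\neq0$, no nonzero row is constant. Also the rows of positive index span $W$. Otherwise some linear functional would kill them but not the row of index $0$, and applying it to $F(\cdot,\tau'')$ would put a nonzero constant in $\tl W$. Hence all exponents in $W$ are rational, and $W=SW$ is spanned by theta series as above.

If $\psi$ has period $L$ and $\psi(a)\ne0$, then $(a+nL)^2\in\Q$ for all $n\in\Z$. So $L^2$ and $aL$ are rational, and $a\in\Q L$. The same applies to $\tl W$. Thus $F$ is a finite sum of series
\[
\sum_{\omega\in\Q L,\ \tl\omega\in\Q L'}\psi_{L,L'}(\omega,\tl\omega)\,(\omega\tl\omega)^\nu q^{\omega^2}\bar q^{\,\tl\omega^2}
\]
over distinct pairs of classes $(\Q L,\Q L')$. Each $\psi_{L,L'}$ is periodic, with parity $(-1)^\nu$, in each variable. If $\psi_{L,L'}\ne0$ with $L/L'\notin\Q$, then infinitely many terms of $F$ have $\sqrt{h/\tl h}$ irrational, contrary to assumption. Passing to a common period in each remaining series shows that $F$ is of type (ii).

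\subsubsection*{Step 4: the exceptional forms.}
Forms of type (i) are undeformed. For type (ii), formula (\ref{Psi}) is linear and makes sense for real $p$, so we can treat each product $\theta_{a,L}\overline{\theta_{b,L}}$ separately. Put $\xi=\omega+\tl\omega$ and $\zeta=\omega-\tl\omega$. The pair $(\xi,\zeta)$ ranges over two products of arithmetic progressions, and $p=\xi\zeta$. By symmetry we may take $A^2=z+\xi^2$ and $B^2=z+\zeta^2$.

The factor $(\omega\tl\omega)^\nu(A+B)^{2-k}/AB$ equals $1/B+1/A$ for $\nu=0$, and $\frac14(1/B-1/A)$ for $\nu=1$. So it suffices to continue
\be
\sum_{\xi,\zeta}\frac{e^{-2\pi yAB+2\pi i\xi\zeta x}}B=\sqrt y\int_0^\infty e^{-(t+1/t)/4\al}\,\Theta(t)\frac{dt}{\sqrt t},\qquad
\Theta(t)=\sum_{\xi,\zeta}e^{-\pi y(t\zeta^2+\xi^2/t)+2\pi i\xi\zeta x}.
\ee
Poisson summation in $\xi$ gives $\Theta(t)=\sqrt t\sum c_le^{-b_lt}$. Here the $c_l$ are bounded, and the $b_l\ge0$ are the values of a positive definite binary form on a shifted lattice. Poisson summation in $\zeta$ gives an expansion of the same kind for $\Theta(1/t)$.

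Splitting at $t=1$ thus yields a sum of integrals $\int_1^\infty t^{-\iota}e^{-(t+1/t)/4\al-b_lt}dt$, with $\iota\in\{0,1\}$. Those with $b_l>1/\ep$ sum to a function holomorphic for $|\al|>\ep$. Each of the finitely many others continues along any path in $\C^*$ avoiding $1/4\al=-b_l$, by turning the direction in which its contour goes to infinity. $\square$

\section{Some examples}\label{s6}
\subsection{Deformed partition sums}
For $F=1/\eta$ we have $k=-\frac12$ and $\la_n=n-\frac1{24}$. The range in \cite{Cardy} is $\pi\al/3<\de<3/\pi\al$, whereas Theorem 1 applies to all $\al$ and $\de$ off the curves (\ref{curves}).

Cardy asks how the deformed series can encode partition asymptotics which do not depend on $\al$. The rightmost singularity of $\Phi_F$ in $v$ is at $v=\sqrt{\pi/6}$. By (\ref{ML}) its singular part is that of $(v+E)^{3/2}e^{-uE}/E$, with $E^2=v^2-\pi/6$. Neither its position nor its leading coefficient depends on $u$.

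\subsection{Forms with a single $\Delta$}
Section 5 of \cite{Cardy} treats forms $F=\sum_{n,\bar n\ge0}a_{n,\bar n}q^{\Delta+n}\bar q^{\Delta+\bar n}$. These satisfy $F(\tau'+1,\tau'')=e^{2\pi i\Delta}F(\tau',\tau'')$. Conjugating by the diagonal action of $\Gamma$, and using that the conjugates of $\tau\to\tau+1$ generate $\Gamma$, shows that $F$ is modular in each variable separately, with unitary multipliers. By the valence formula $F$ has finite rank, and the usual bound $e^{C\sqrt n}$ for weakly holomorphic forms gives our growth condition.

In weight $w=\frac12$ or $\frac32$, the valence formula also shows that a row with nonnegative exponents is a multiple of $\eta^{2w}$. Both $\eta$ and $\eta^3$ are theta series, by the identities of Euler and Jacobi. So the exceptions in this class are exactly the forms of type (i) and the multiples of $|\eta|^2$ and $|\eta|^6$. In particular, $|\eta|^{2k}$ continues to negative coupling for $k=0,1,3$. For all other real $k$ it has a natural boundary at generic $\tau$, and for $k<0$ at every $\tau$, by Theorem 3.

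Finally, the form $\im(E_4^3\,\bar\eta^{24})$ is not exceptional. Its coefficients are antisymmetric in $h$ and $\tl h$, so its deformation vanishes identically on $x=0$. Hence Theorem 3a cannot hold at every $\tau$.

\begin{thebibliography}{99}
\bibitem{Cardy} J.~Cardy, \emph{$T\overline T$-deformed modular forms}, Commun. Number Theory Phys. {\bf16} (2022) 435, arXiv:2201.00478.
\bibitem{GHJ} J.~Gu, J.~Hou and Y.~Jiang, \emph{Beyond Hagedorn: a harmonic approach to $T\bar T$-deformation}, arXiv:2604.20839.
\bibitem{DGH} S.~Dubovsky, V.~Gorbenko and G.~Hern\'andez-Chifflet, \emph{$T\bar T$ partition function from topological gravity}, JHEP {\bf09} (2018) 158.
\bibitem{DJ} S.~Datta and Y.~Jiang, \emph{$T\bar T$ deformed partition functions}, arXiv:1806.07426.
\bibitem{GJW} J.~Gu, Y.~Jiang and H.~Wang, \emph{Resurgence of $T\bar T$-deformed partition function}, arXiv:2410.19633; \emph{Resurgent properties of $T\overline T$-deformed conformal field theories}, arXiv:2503.19350.
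\bibitem{Hardy} G.~H.~Hardy, \emph{On the expression of a number as the sum of two squares}, Quart. J. Math. {\bf46} (1915) 263.
\bibitem{CN} K.~Chandrasekharan and R.~Narasimhan, \emph{Hecke's functional equation and arithmetical identities}, Ann. of Math. {\bf74} (1961) 1.
\bibitem{BDGZ} B.~C.~Berndt, A.~Dixit, R.~Gupta and A.~Zaharescu, \emph{Two general series identities involving modified Bessel functions and a class of arithmetical functions}, arXiv:2204.09887.
\bibitem{BR} J.~Bernstein and A.~Reznikov, \emph{Analytic continuation of representations and estimates of automorphic forms}, Ann. of Math. {\bf150} (1999) 329.
\bibitem{KM} J.-P.~Kahane and S.~Mandelbrojt, \emph{Sur l'\'equation fonctionnelle de Riemann et la formule sommatoire de Poisson}, Ann. Sci. \'Ecole Norm. Sup. {\bf75} (1958) 57.
\bibitem{MMV} L.~McGough, M.~Mezei and H.~Verlinde, \emph{Moving the CFT into the bulk with $T\bar T$}, JHEP {\bf04} (2018) 010.
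\bibitem{Hirano} S.~Hirano, \emph{Wavefunctions of AdS$_3$ universes and $T\bar T$-deformed torus partition functions}, arXiv:2608.04665.
\bibitem{Cox} D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.
\bibitem{KnM} M.~Knopp and G.~Mason, \emph{On vector-valued modular forms and their Fourier coefficients}, Acta Arith. {\bf110} (2003) 117.
\end{thebibliography}

\end{document}
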